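\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ko}{\mathcal{K}_o}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[The discrete Meyer inequality]{The constant in the discrete Meyer inequality is exponentially small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freyer and Henk proved a lattice point analogue of Meyer's inequality for
origin-symmetric convex bodies with the constant $4^{-(n-1)}$, and they conjectured
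that the optimal constant is $3^{-(n-1)/n}$. We show that this conjecture fails in
every dimension $n\geq 4$, and that for large $n$ the optimal constant lies between
$1.3^{-n}$ and $1.2^{-n}$. For unconditional bodies we determine the exact
exponential rate: the optimal constant is $3^{-n/16+o(n)}$.
\end{abstract}

\maketitle

\section{Introduction}

The Loomis--Whitney inequality \cite{lw} bounds the volume of a compact set in $\R^n$
from above by the volumes of its projections onto the coordinate hyperplanes
$e_i^\perp$. Its dual counterpart is due to M.~Meyer \cite{meyer}: every convex body
$K\subseteq\R^n$ satisfies
\begin{equation}\label{eq:meyer}
\vol(K)^{\frac{n-1}{n}}\geq\frac{n!^{1/n}}{n}
\Big(\prod_{i=1}^n\vol_{n-1}(K\cap e_i^\perp)\Big)^{\frac1n}.
\end{equation}
The constant is sharp, and it tends to $1/\mathrm e$ as $n\to\infty$.

Gardner, Gronchi and Zong \cite{ggz} asked for a version of \eqref{eq:meyer} in which
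the volume is replaced by the lattice point enumerator $\#K=|K\cap\Z^n|$, and they
found the best constant, $1/\sqrt3$, in the plane. Freyer and Henk \cite{fh} showed
that for $n\geq3$ such an inequality cannot hold for all convex bodies, but that it
does hold on the class $\Ko^n$ of origin-symmetric ones. So let $c_n$ be the largest
number such that
\begin{equation}\label{eq:dmeyer}
(\#K)^{\frac{n-1}{n}}\geq c_n\Big(\prod_{i=1}^n\#(K\cap e_i^\perp)\Big)^{\frac1n}
\qquad\text{for all }K\in\Ko^n.
\end{equation}
By \cite[Theorem 1.1 and Example 3.2]{fh},
\begin{equation}\label{eq:fh}
4^{-(n-1)}\leq c_n\leq 3^{-\frac{n-1}{n}}.
\end{equation}
The upper bound comes from long double pyramids over a cube, and Freyer and Henk
conjectured that it is the true value. As in \eqref{eq:meyer}, the constant would
then be bounded away from zero. There has been progress on related discrete slicing
problems (see \cite{fh2} and the survey \cite[Section 8]{gkz}), but we are not aware
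of an improvement of either side of \eqref{eq:fh}.

Our first result lowers the base of the exponential from $4$ to
$2^{3/8}=1.2968\ldots$

\begin{theorem}\label{thm:lower}
Let $K\in\Ko^n$. Then
\[
(\#K)^{\frac{n-1}{n}}\geq 2^{-\frac{3n}{8}-O(\sqrt n\log n)}
\Big(\prod_{i=1}^n\#(K\cap e_i^\perp)\Big)^{\frac1n}.
\]
\end{theorem}

The second one disproves the conjecture and shows that an exponential loss cannot be
avoided.

\begin{theorem}\label{thm:upper}
We have $c_n<3^{-\frac{n-1}{n}}$ for every $n\geq4$. Moreover,
\[
c_n\leq\beta^{-\frac n4+O(\sqrt{n\log n})},\qquad\text{where}\quad
\beta=2\exp\Big(\frac{\log^2(3/2)}{4\log3}\Big)=2.076\ldots
\]
\end{theorem}

Since $\beta^{1/4}=1.2003\ldots$, the two theorems give
\[
1.3^{-n}<c_n<1.2^{-n}
\]
for all large $n$. Thus $\log(1/c_n)$ has order $n$. We do not determine the exact
exponential rate of $c_n$, and we do not decide the conjecture for $n=3$.

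For unconditional bodies, i.e., bodies that are symmetric with respect to every
coordinate hyperplane, we can close the gap between the rates. Let $c_n^{\mathrm u}$
be the best constant in \eqref{eq:dmeyer} for this class. The bounds known so far are
$3^{-(n-1)}\leq c_n^{\mathrm u}\leq3^{-(n-1)/n}$
\cite[Proposition 5.2 and Example 3.2]{fh}.

\begin{theorem}\label{thm:unc}
Let $K\in\Ko^n$ be unconditional. Then
\[
(\#K)^{\frac{n-1}{n}}\geq 3^{-\frac{n}{16}-O(\sqrt{n\log n})}
\Big(\prod_{i=1}^n\#(K\cap e_i^\perp)\Big)^{\frac1n},
\]
and this is best possible up to the error term:
$c_n^{\mathrm u}=3^{-\frac n{16}+O(\sqrt{n\log n})}$.
\end{theorem}

One mechanism lies behind all three theorems. Suppose that $K$ is very long in $k$
directions and short in the other $n-k$. Then each of the $k$ slices transversal to
the long directions can contain more lattice points than its volume suggests, by a
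factor exponential in $n-k$. The double pyramids have $k=1$, whereas the total gain
is largest for $k\approx n/2$.

Section~\ref{sec:prelim} collects notation and known tools. The examples for
Theorem~\ref{thm:upper} are constructed in Section~\ref{sec:examples}, and
Theorem~\ref{thm:lower} is proved in Section~\ref{sec:meyer}.
Section~\ref{sec:unc} contains the proof of Theorem~\ref{thm:unc}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq2$, logarithms are natural, and implied constants are absolute
unless stated otherwise. We put $[r]=\{1,\dots,r\}$ and $C_k=[-1,1]^k$. For sets
$A,B$ we write $A+B$ for the Minkowski sum and $qA=\{qa:a\in A\}$ for the dilate.
Convex bodies are non-empty compact convex sets. For $K\in\Ko^n$ let
\[
K_i=K\cap e_i^\perp\qquad\text{and}\qquad
M(K)=\frac{\prod_{i=1}^n\#K_i}{(\#K)^{n-1}},
\]
so that $c_n^{-n}=\sup_KM(K)$. Adding a small ball to $K$ does not change its lattice
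points, so in upper bounds on $M(K)$ we may assume that $K$ is full-dimensional. In
that case $|\cdot|_K$ denotes the norm with unit ball $K$.

We refer to \cite{gruber} for the Brunn--Minkowski inequality and for the basic
notions of the geometry of numbers. For $q\in\N$ and $K\in\Ko^n$, of any dimension,
one has \cite[Lemma 3.3]{fh}
\begin{equation}\label{eq:dilates}
\#(qK)\leq(2q)^n\,\#K.
\end{equation}

Let $\lambda_1\leq\dots\leq\lambda_n$ be the successive minima of a full-dimensional
$K\in\Ko^n$ with respect to $\Z^n$. They are attained by linearly independent vectors
$v_t\in\Z^n$ with $|v_t|_K=\lambda_t$. With $\ell_t=\max\{1,1/\lambda_t\}$ we have
\begin{equation}\label{eq:minima}
n^{-n}\prod_{t=1}^n\ell_t\leq\#K\leq6^n\prod_{t=1}^n\ell_t,
\end{equation}
and the same holds for any other lattice. The upper bound follows from Henk's
inequality $\#K\leq2^{n-1}\prod_t\lfloor2/\lambda_t+1\rfloor$ \cite{henk}. For the
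lower bound, count the points $\sum_tz_tv_t$ with integers
$0\leq z_t\leq1/(n\lambda_t)$.

Next, let $C\in\Ko^d$ be full-dimensional and let $\Gamma\subseteq\R^d$ be a lattice
of rank $d$. The successive minima $\lambda_t^\star$ of the polar body $C^\star$ with
respect to the polar lattice $\Gamma^\star$ satisfy
\begin{equation}\label{eq:polar}
\lambda_1^\star\geq\frac1{\lambda_d(C,\Gamma)}\qquad\text{and}\qquad
\prod_{t=1}^d\lambda_t^\star\leq d!\Big(\frac23\Big)^d\frac{\vol(C)}{\det\Gamma}.
\end{equation}
The first bound is in \cite[Theorem 23.2]{gruber}. The second one, used in the same
form in \cite{fh}, combines Minkowski's second theorem with the bound
$\vol(C)\vol(C^\star)\geq3^d/d!$ from \cite{kuperberg}.

The entropy of a finitely supported probability measure $\mu$, or of a random
variable with law $\mu$, is $H(\mu)=-\sum_x\mu(x)\log\mu(x)$. We use the chain rule,
the fact that conditioning does not increase entropy, and the bound
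$H(\mu)\leq\log|\operatorname{supp}\mu|$.

Finally, let $0<\alpha<1$, $1\leq r,k\leq n$ and $\Delta=2\sqrt{n\log n}$. Then there
are sets $S_1,\dots,S_k\subseteq[r]$ whose intersections $S_I=\bigcap_{i\in I}S_i$
satisfy
\begin{equation}\label{eq:random}
\big||S_I|-\alpha^{|I|}r\big|\leq\Delta
\qquad\text{for all }I\subseteq[k]\text{ with }1\leq|I|\leq3.
\end{equation}
Indeed, put each element into each $S_i$ independently with probability $\alpha$. By
Hoeffding's inequality, each of the at most $n^3$ conditions fails with probability
at most $2\mathrm e^{-2\Delta^2/r}\leq2n^{-8}$.

\section{Bodies with large coordinate slices}\label{sec:examples}

All our examples have the following form. Let $n=m+k$ with $k\geq2$, and let
$P_1,\dots,P_k\in\Ko^m$. For $h\in\N$ we set
\begin{equation}\label{eq:Qh}
Q_h=\conv\Big(\bigcup_{i=1}^kP_i\times(hC_k\cap e_i^\perp)\Big)
\subseteq\R^m\times\R^k.
\end{equation}
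We call $y\in\Z^m$ \emph{mixed} if $y\in t_1P_1+\dots+t_kP_k$ for some $t_i\geq0$
with sum $1$, at least two of which are positive. The origin is always mixed.

\begin{lemma}\label{lem:construction}
Let $N$ be the number of mixed points. Then
\[
\liminf_{h\to\infty}M(Q_h)\geq
\prod_{i=1}^k\frac{\#P_i}{N}\cdot
\prod_{t=1}^m\frac{\#(P_1\cap P_2\cap e_t^\perp)}{2N}.
\]
\end{lemma}

\begin{proof}
Let $(y,z)$ be a lattice point of $Q_h$. Then $z\in hC_k$, and $y$ lies in a finite
set that does not depend on $h$. If $y$ is not mixed, then some coordinate of $z$
vanishes. Hence $\#Q_h\leq(N+o(1))(2h)^k$ as $h\to\infty$.

For $i\in[k]$ we clearly have $\#(Q_h\cap e_{m+i}^\perp)\geq\#P_i\,(2h)^{k-1}$.
Moreover, $Q_h$ contains $(P_1\cap P_2)\times\{z\in hC_k:|z_1|+|z_2|\leq h\}$. So for
$t\in[m]$,
\[
\#(Q_h\cap e_t^\perp)\geq\tfrac12\,\#(P_1\cap P_2\cap e_t^\perp)\,(2h)^k.
\]
The powers of $2h$ cancel in $M(Q_h)$, and the claim follows from
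$N^{n-1}\leq N^n$.
\end{proof}

Already the case $k=2$ beats the double pyramids.

\begin{example}\label{ex:small}
Let $m=n-2\geq2$ and $P=\conv([0,1]^m\cup[-1,0]^m)$. All $y\in P$ satisfy
$|y_s|\leq1$ and $|y_s-y_t|\leq1$, so the lattice points of $P$ are the $0/1$-vectors
and their negatives. All of them except the origin are vertices. Indeed, the
indicator vector of a non-empty set $S$ is the only maximizer on $P$ of
$\frac1{|S|}\sum_{t\in S}y_t-\frac1{2m}\sum_{t\notin S}y_t$.

Split the $2^m-1$ pairs of opposite vertices into two groups of $2^{m-1}$ and
$2^{m-1}-1$ pairs, and let $P_1,P_2$ be their convex hulls. Then $\#P_1=2^m+1$ and
$\#P_2=2^m-1$. A mixed vertex of $P$ would belong to both groups, so only the origin
is mixed. The fibre of $Q_h$ over the origin is $\{|z_1|+|z_2|\leq h\}$. Thus $Q_h$
and its first $m$ coordinate slices each contain $(2+o(1))h^2$ lattice points, while
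the last two slices contain at least $2h\,\#P_1$ and $2h\,\#P_2$. We obtain
\[
\liminf_{h\to\infty}M(Q_h)\geq2\,\#P_1\,\#P_2=2(4^{n-2}-1)>3^{n-1}.
\]
For $n=4$ this reads $30>27$, and one may take
\[
Q_h=\conv\{\pm e_1\pm he_4,\ \pm e_2\pm he_4,\ \pm(e_1+e_2)\pm he_3\}.
\]
\end{example}

Splitting the vertices of $P$ into about $n/2$ groups would give
Theorem~\ref{thm:upper} with $2$ in place of $\beta$. It is better, however, to admit
exponentially many mixed points.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The first assertion is Example~\ref{ex:small}. For the second one let $n$ be large
and put
\[
k=\lfloor n/2\rfloor,\quad s=\lceil3\log_2n\rceil+1,\quad r=n-k-s,\quad
\alpha=\frac{\log(3/2)}{2\log3}=0.18\ldots
\]
We choose $w_1,\dots,w_k\in\{0,1\}^{s-1}\times\{1\}$ such that any four of them are
linearly independent. This can be done greedily: it suffices that no vector is
congruent modulo $2$ to a sum of at most three earlier ones, which excludes fewer
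than $n^3\leq2^{s-1}$ candidates. With $S_1,\dots,S_k\subseteq[r]$ as in
\eqref{eq:random} and $m=r+s$, let
\begin{align*}
F_i&=\{y\in C_r:y_a\geq0\text{ for all }a\notin S_i\},\\
P_i&=\conv\big(\pm(F_i\times\{w_i\})\big)\in\Ko^m.
\end{align*}
The polytope $P_i$ contains $\frac12(F_i-F_i)\times\{0\}$, and hence all points
$(y,0)$ with $y\in C_r$ supported on $S_i$. Therefore, for $i\in[k]$ and $t\in[m]$,
\begin{equation}\label{eq:Pcounts}
\#P_i\geq2^r(3/2)^{\alpha r-\Delta},\qquad
\#(P_1\cap P_2\cap e_t^\perp)\geq3^{\alpha^2r-\Delta-1}.
\end{equation}

It remains to count the mixed points. Each of them can be written as
\[
(y,w)=\sum_{i\in I}t_i^+(f_i^+,w_i)-\sum_{j\in J}t_j^-(f_j^-,w_j),
\]
where $f_i^\pm\in F_i$, the coefficients are positive with total sum $1$, and
$|I\cup J|\geq2$. The last coordinate of $w$ lies in $\{0,\pm1\}$. If it were $\pm1$,
then $\pm w$ would be a proper convex combination of distinct $0/1$-vectors, and so
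not integral. Thus $\sum t_i^+=\sum t_j^-=\frac12$. This gives $w\in\frac12C_s$,
hence $w=0$, that is,
\[
\sum_{i\in I}t_i^+w_i=\sum_{j\in J}t_j^-w_j.
\]
As the $w_i$ are distinct vertices of a cube and $|I\cup J|\geq2$, it follows that
$|I|,|J|\geq2$. If $|I|=|J|=2$, then $I=J$ by linear independence.

Now $y\in\{0,\pm1\}^r$. If $y_a=1$, then the $a$th coordinate of every $f_j^-$ is
$-1$, so $a\in S_J$. In the same way, $y_a=-1$ implies $a\in S_I$. Consequently,
either $y$ is supported on an intersection of two of the $S_i$, or one of the sets
$\{a:y_a=1\}$ and $\{a:y_a=-1\}$ lies in an intersection of two of the $S_i$ and the
other in an intersection of three. Since $2^{1+\alpha}<3$, we get
\[
N\leq n^2\,3^{\alpha^2r+\Delta}+2n^5\,2^{(\alpha^2+\alpha^3)r+2\Delta}
\leq3^{\alpha^2r}\mathrm e^{O(\Delta)}.
\]
Lemma~\ref{lem:construction} and \eqref{eq:Pcounts} now yield
\[
c_n^{-n}\geq\big(2\,(3/2)^\alpha\,3^{-\alpha^2}\big)^{rk}\mathrm e^{-O(n\Delta)}
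=\beta^{rk}\mathrm e^{-O(n\Delta)},
\]
and $rk=n^2/4-O(n\log n)$.
\end{proof}

\section{Discrete version of Meyer's inequality}\label{sec:meyer}

In this section we prove Theorem~\ref{thm:lower}. In view of \eqref{eq:fh} we may
assume that $n$ is large. We fix a full-dimensional $K\in\Ko^n$, set
\[
L=(96n)^{\sqrt n}\qquad\text{and}\qquad\eps=\frac1{24n},
\]
and write $f\lesssim g$ for $f\leq\mathrm e^{O(\sqrt n\log n)}g$.

Like \cite{fh} and \cite{gmh}, we rely on Minkowski's idea of subtracting congruent
lattice points. We gain in two places. The slices are treated in pairs, and along the
long directions of $K$ the loss in the congruence argument is recovered by the
Brunn--Minkowski inequality.

We call a linear subspace $W$ \emph{fine} if it is spanned by lattice points of
$\frac1LK$. For such a subspace let
\[
d=\dim W,\qquad\Gamma=W\cap\Z^n,\qquad K_W=K\cap W,\qquad V=\vol_W(K_W).
\]
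Here $\vol_W$ is the Lebesgue measure on $W$ and its translates, normalized so that
$\det\Gamma=1$; for $d=0$ it is the counting measure. As $d/L\leq\eps$, the body
$\eps K_W$ contains a parallelepiped spanned by $d$ independent vectors of $\Gamma$,
and hence a measurable fundamental domain of $\Gamma$. So for $z\in\Z^n$, finite
$X\subseteq z+\Gamma$ and compact $S\subseteq z+W$,
\begin{equation}\label{eq:cells}
|X|\leq\vol_W(X+\eps K_W)\qquad\text{and}\qquad\vol_W(S)\leq\#(S+\eps K_W).
\end{equation}
By Brunn's theorem, the central slice of $K$ has the largest volume among those
parallel to $W$. Thus \eqref{eq:cells} gives
\begin{equation}\label{eq:fibres}
\#\big(K\cap(z+W)\big)\leq(1+\eps)^dV\leq2V,\qquad
\#K_W\geq(1-\eps)^dV\geq V/2.
\end{equation}

We begin with a Brunn--Minkowski inequality for sets that are not too sparse. The
proof follows the compression argument of Green and Tao \cite[Section 2]{gt}, which
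builds on \cite{bl}. Only the treatment of the error terms is different.

\begin{lemma}\label{lem:sumset}
Let $W$ be fine. Let each of $X,Y\subseteq\Z^n$ be contained in a coset of $\Gamma$,
and suppose that $X+Y\subseteq8K$ and $|X|,|Y|\geq a\geq n^{-n}V$. Then
$|X+Y|\gtrsim2^da$.
\end{lemma}

\begin{proof}
We may assume $d\geq1$. After translating both sets so that they contain the origin,
we have $X,Y\subseteq\Gamma$ and $X+Y\subseteq16K_W$. Choose independent vectors of
$\Gamma^\star$ attaining the successive minima $\lambda_t^\star$ of $K_W^\star$, where
polars are taken in $W$. They define an injective homomorphism $\Gamma\to\Z^d$ which
maps $X+Y$ into a box with $L_t=2\lfloor16\lambda_t^\star\rfloor+1$ lattice points in
direction $t$. So after a further translation we may assume that
$X,Y\subseteq\Z^d$ and
\[
X+Y\subseteq R=\prod_{t=1}^d\{0,\dots,L_t-1\}.
\]
By \eqref{eq:polar} we have $L\leq L_t\leq33\lambda_t^\star$ and
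$|R|\leq(22n)^nV\leq(22n^2)^na$.

The compression $\mathcal C_t$ replaces the intersection of a finite set with each
line parallel to $e_t$ by equally many points of that line, with $t$th coordinates
$0,1,2,\dots$ It preserves cardinalities and inclusions. It also satisfies
$\mathcal C_tX+\mathcal C_tY\subseteq\mathcal C_t(X+Y)$, because
$|A+B|\geq|A|+|B|-1$ for non-empty finite $A,B\subseteq\Z$. Let
$\mathcal C=\mathcal C_d\cdots\mathcal C_1$. Then $S=\mathcal C(X+Y)$ is a down-set
in $R$ (cf.\ \cite{gt}) which contains $\mathcal CX+\mathcal CY$. The
Brunn--Minkowski inequality for $\mathcal CX+[0,1]^d$ and $\mathcal CY+[0,1]^d$ gives
\[
2^da\leq|S+\{0,1\}^d|=\sum_{I\subseteq[d]}|S^I|,
\]
where $S^I=\{x\in S:x_t=0\text{ for }t\in I\}$. For the equality, sort the points of
$S-\{0,1\}^d$ by the set $I$ of their negative coordinates.

Let $\eta=1/\sqrt n$. Since $|S^I|\leq\min\{|S|,L^{-|I|}|R|\}$ and $|S|\geq a$,
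\[
|S^I|\leq|S|^{1-\eta}\big(L^{-|I|}|R|\big)^\eta
\leq|S|\,(22n^2)^{\sqrt n}\,(96n)^{-|I|}.
\]
Summing over $I$ we obtain $2^da\leq2(22n^2)^{\sqrt n}|X+Y|$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:pair}
Let $i\neq j$, let $E=e_i^\perp\cap e_j^\perp$, and let $v,w\in\Z^n$ be linearly
independent modulo $E$. If $E$ contains a fine subspace $W$ of dimension $d$, then
\[
\#K_i\,\#K_j\lesssim8^{n-d}\,|v|_K|w|_K\,(\#K)^2.
\]
\end{lemma}

\begin{proof}
Let $\pi:\Z^n\to\Lambda=\Z^n/\Gamma\cong\Z^{n-d}$ be the quotient map. For
$X\subseteq\Z^n$ and $y\in\Lambda$ we call $X_y=X\cap\pi^{-1}(y)$ a fibre of $X$. Put
$A=K_i\cap\Z^n$ and $B=K_j\cap\Z^n$.

First we pass to fibres of comparable size. Since $A+K_W\subseteq2K_i$, it follows
from \eqref{eq:fibres} and \eqref{eq:dilates} that $|\pi A|\,V/2\leq4^n|A|$. So the
fibres with fewer than $4^{-n-1}V$ points contain at most half of $A$. The sizes of
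the others lie in $[4^{-n-1}V,2V]$, which is covered by $O(n)$ dyadic intervals.
Hence there are a number $a$ in this range and a set $\bar A\subseteq\pi A$ such that
\[
|A_y|\geq a\ \text{ for all }y\in\bar A\qquad\text{and}\qquad|A|\leq O(n)\,a|\bar A|.
\]
Choose $b$ and $\bar B$ for $B$ in the same way. By symmetry we may assume $a\geq b$.

By the pigeonhole principle there is an $s\in\Lambda$ for which
$Y=\bar A\cap(s-3\bar B)$ satisfies $|\bar A||\bar B|\leq|Y|\,|\bar A+3\bar B|$. It
is therefore enough to prove
\begin{align}
a\,|Y|&\lesssim|v|_K|w|_K\,\#K,\label{eq:first}\\
b\,|\bar A+3\bar B|&\lesssim8^{n-d}\,\#K.\label{eq:second}
\end{align}

For \eqref{eq:first} fix $y_0\in Y$. For each $y\in Y$ we have $y-y_0=3\pi(z)$ with
some $z\in B-B$. Then $z\in e_j^\perp$ and $3z\in A-A+\Gamma\subseteq e_i^\perp$, so
$z+W\subseteq E$. Different points $y$ give different translates $z+W$. Consider
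\[
S=\tfrac13\Big((A_y+\eps K_W)-(A_{y_0}+\eps K_W)+(1-11\eps)K_W\Big)\subseteq z+W.
\]
The first two summands have volume at least $a$ by \eqref{eq:cells}, and the third
has volume at least $V/2\geq a/4$. By the Brunn--Minkowski inequality,
$\vol_W(S)\geq a/4$. Since $S+\eps K_W\subseteq(1-2\eps)K$, another application of
\eqref{eq:cells} shows that
\[
\#\big((1-2\eps)K\cap E\big)\geq a|Y|/4.
\]
To these lattice points we add all vectors $pv+qw$ with integers
$0\leq p\leq\eps/|v|_K$ and $0\leq q\leq\eps/|w|_K$. The sums are distinct and lie in
$K$. Hence $\#K\geq\eps^2a|Y|/(4|v|_K|w|_K)$, which gives \eqref{eq:first}.

For \eqref{eq:second} let $y\in\bar A$ and $y'\in\bar B$. The set
$(A_y+B_{y'})+(B_{y'}+B_{y'})$ lies in $4K$ and is mapped to $y+3y'$ by $\pi$. Three
applications of Lemma~\ref{lem:sumset} show that it has $\gtrsim4^db$ elements. So
there is a number $g\gtrsim4^db$ such that every fibre of $4K\cap\Z^n$ over
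$\bar A+3\bar B$ has at least $g$ points.

Choose $T\subseteq\bar A+3\bar B$ within one coset of $8\Lambda$ such that
$|T|\geq8^{d-n}|\bar A+3\bar B|$. The set $\pi^{-1}(T)$ meets $8^d$ cosets of
$8\Z^n$. So one of these cosets contains a set $G\subseteq4K\cap\pi^{-1}(T)$ with
$|G|\geq8^{-d}g|T|$, and we have
\[
\tfrac18(G-G)\subseteq K\cap\Z^n.
\]
Call a fibre of $G$ large if it has at least $8^{-d}g/2$ points. The large fibres
contain at least half of $G$. Moreover $8^{-d}g/2\gtrsim8^{-n}V$, so this threshold
exceeds $n^{-n}V$. If $G'$ is a fibre of maximal size, then Lemma~\ref{lem:sumset}
gives $|G_y-G'|\gtrsim2^d|G_y|$ for every large fibre $G_y$. These difference sets
lie in different cosets of $\Gamma$, and so
\[
\#K\geq|G-G|\gtrsim2^d|G|\geq4^{-d}g|T|\gtrsim8^{d-n}\,b\,|\bar A+3\bar B|.\qedhere
\]
\end{proof}

Next we replace $d$ by a quantity that does not depend on $i$ and $j$. From now on
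$\lambda_t$, $\ell_t$ and $v_t$ are as in \eqref{eq:minima}, and $k$ is the number of
indices $t$ with $\lambda_t\leq L^{-2}$.

\begin{lemma}\label{lem:pair2}
Let $i\neq j$, and let $v,w\in\Z^n$ be linearly independent modulo
$E=e_i^\perp\cap e_j^\perp$. Then
\[
\#K_i\,\#K_j\lesssim8^{n-k}\,|v|_K|w|_K\,(\#K)^2.
\]
\end{lemma}

\begin{proof}
Let $d$ be the dimension of the span of $\frac1LK\cap E\cap\Z^n$. If
$d\geq k-2-\sqrt n$, the claim follows from Lemma~\ref{lem:pair}. So let
$k-d-2>\sqrt n$.

Arrange the $n-2$ successive minima of $K\cap E$ with respect to $\Z^n\cap E$,
together with $|v|_K$ and $|w|_K$, as $\mu_1\leq\dots\leq\mu_n$. These are the norms
of $n$ independent lattice vectors, so $\mu_t\geq\lambda_t$ for all $t$. At most
$d+2$ of them are $\leq1/L$. Hence $\max\{1,1/\mu_t\}\leq L\leq\ell_t/L$ for
$d+2<t\leq k$. Applying \eqref{eq:minima} first in $E$ and then in $\R^n$, we get
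\[
\frac{\#(K\cap E)}{|v|_K|w|_K}\leq6^n\prod_{t=1}^n\max\{1,1/\mu_t\}
\leq(6n)^nL^{-\sqrt n}\,\#K=16^{-n}\,\#K.
\]
If $x+y=x'+y'$ with $x,x'\in K_i$ and $y,y'\in K_j$, then $x-x'\in2K\cap E$. Together
with \eqref{eq:dilates} this yields
\[
\#K_i\,\#K_j\leq\#(2K)\,\#(2K\cap E)\leq16^n\,\#K\,\#(K\cap E)
\leq|v|_K|w|_K(\#K)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Partition $[n]$ into the pairs $\{2s-1,2s\}$ with $2s\leq k$ and into singletons. By
the Laplace expansion of $\det(v_1,\dots,v_n)\neq0$, we may permute the coordinates
so that all corresponding diagonal blocks of the matrix $(v_1,\dots,v_n)$ are
regular. This does not change $M(K)$.

For each of the pairs $\{i,j\}$, the vectors $v_i,v_j$ are then independent modulo
$e_i^\perp\cap e_j^\perp$, and Lemma~\ref{lem:pair2} gives
\[
\ell_i\ell_j\,\#K_i\,\#K_j\lesssim8^{n-k}(\#K)^2.
\]
If $k$ is odd, then $v_k\notin e_k^\perp$. The translates $K_k+pv_k$ with integers
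$0\leq p\leq\ell_k$ are disjoint subsets of $2K$, so $\ell_k\,\#K_k\leq4^n\#K$. For
$t>k$ we have $\ell_t\,\#K_t\leq L^2\,\#K$. Multiplying all these inequalities gives
\[
\prod_{t=1}^n\ell_t\cdot\prod_{t=1}^n\#K_t
\leq8^{k(n-k)/2}\,\mathrm e^{O(n^{3/2}\log n)}(\#K)^n.
\]
Since $\prod_t\ell_t\geq6^{-n}\#K$ and $k(n-k)\leq n^2/4$, we conclude that
$M(K)\leq2^{3n^2/8}\mathrm e^{O(n^{3/2}\log n)}$.
\end{proof}

\section{Unconditional bodies}\label{sec:unc}

If $K$ is unconditional and $x,y\in K$, then $K$ contains every point $z$ with
$|z_t|\leq(|x_t|+|y_t|)/2$ for all $t$. So midpoints can be rounded to lattice
points, and we measure the cost of rounding by entropy, one coordinate at a time.
Rounded midpoints under monotone and Knothe couplings were used for discrete
Pr\'ekopa--Leindler inequalities by Gozlan, Roberto, Samson and Tetali \cite{grst}
and by Slomka \cite{slomka}. There the midpoint is rounded both up and down. Here we
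can only round towards the origin, and we need the sharp average loss over many
pairs.

We call a finitely supported probability measure $\mu$ on $\Z$ \emph{unimodal} if
$\mu(-x)=\mu(x)\geq\mu(x+1)$ for all $x\geq0$. Its quantile function is
\[
q_\mu(u)=\min\{r\in\Z_{\geq0}:\mu([-r,r])\geq u\},\qquad0<u\leq1.
\]

\begin{lemma}\label{lem:entropy}
To any two unimodal measures $\mu,\nu$ one can assign a unimodal measure
$\mu\oplus\nu=\nu\oplus\mu$ with $q_{\mu\oplus\nu}\leq(q_\mu+q_\nu)/2$, such that
\[
D(\mu,\nu)=H(\mu)+H(\nu)-2H(\mu\oplus\nu)
\]
has the following properties.
\begin{enumerate}
\item[(i)] $\sum_{i\neq j}D(\mu_i,\mu_j)\leq\frac12k^2\log3$ for all unimodal
$\mu_1,\dots,\mu_k$, where the sum runs over ordered pairs.
\item[(ii)] $D(\mu,\nu)\leq2\mu(0)+2\nu(0)$.
\item[(iii)] $D(\delta_0,\nu)\leq2\log3-H(\nu)$, where $\delta_0$ is the point mass
at $0$.
\end{enumerate}
\end{lemma}

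\begin{proof}
Let $q:(0,1]\to\Z_{\geq0}$ be non-decreasing and left-continuous, and let $F(r)$ be
the length of the interval $\{q\leq r\}$. For $\lambda\geq1$ we define
\begin{equation}\label{eq:T}
T_q(\lambda)=\min\Big\{\lambda,\ \min_{0<u\leq1}\big(2q(u)+1+\lambda(1-u)\big)\Big\}
\in[1,\lambda].
\end{equation}
Equivalently, $T_q(\lambda)$ is the minimum of $x+\lambda(1-y)$ over the points
\begin{equation}\label{eq:points}
(x,y)=(0,0)\qquad\text{and}\qquad(x,y)=(2r+1,F(r)),\quad r\in\Z_{\geq0}.
\end{equation}
For unimodal $\mu$ write $T_\mu=T_{q_\mu}$. The set $\{x:\lambda\mu(x)>1\}$ minimizes
$|I|+\lambda(1-\mu(I))$ over all finite $I\subseteq\Z$, and it is empty or a
symmetric interval. Therefore
\begin{equation}\label{eq:Tmu}
T_\mu(\lambda)=\sum_{x\in\Z}\min\{\lambda\mu(x),1\}.
\end{equation}
As $\int_1^\infty\min\{\lambda p,1\}\lambda^{-2}\,\mathrm d\lambda=p-p\log p$ for
$0<p\leq1$, it follows that
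\begin{equation}\label{eq:HT}
H(\mu)=\int_1^\infty\frac{T_\mu(\lambda)-1}{\lambda^2}\,\mathrm d\lambda.
\end{equation}

Now let $q=\lfloor(q_\mu+q_\nu)/2\rfloor$, and let $\Phi$ be the least concave
majorant on $[0,\infty)$ of the points \eqref{eq:points}. It is non-decreasing and
piecewise linear with breaks at odd integers. It vanishes at $0$ and is eventually
equal to $1$. So there is a unimodal measure $\zeta$ with
$\zeta([-r,r])=\Phi(2r+1)$ for all $r\geq0$; its weights are the slopes of $\Phi$. We
set $\mu\oplus\nu=\zeta$. From $\Phi(2r+1)\geq F(r)$ we get $q_\zeta\leq q$. The
graph of $\Phi$ lies above the points \eqref{eq:points} and in their convex hull, and
so $T_\zeta=T_q$.

The point of \eqref{eq:HT} is that it represents entropy as the integral of an
integer-valued function over a space of measure $\log3$. For $\lambda\geq1$ and
$0\leq\theta<1$ let
\[
N_\mu(\lambda,\theta)=\Big\lfloor\frac{T_\mu(\lambda)-1}2+\theta\Big\rfloor,
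\qquad\mathrm d\sigma=\frac{2\,\mathrm d\lambda\,\mathrm d\theta}{\lambda^2}.
\]
The function $N_\mu$ vanishes outside
$\Omega=\{(\lambda,\theta):\frac{\lambda-1}2+\theta\geq1\}$. Since
$\int_0^1\lfloor x+\theta\rfloor\,\mathrm d\theta=x$, we have
\[
H(\mu)=\int_\Omega N_\mu\,\mathrm d\sigma,\qquad
\sigma(\Omega)=\int_1^3\frac{\lambda-1}{\lambda^2}\,\mathrm d\lambda
+\int_3^\infty\frac{2}{\lambda^2}\,\mathrm d\lambda=\log3.
\]
By \eqref{eq:T},
\[
N_\mu(\lambda,\theta)=\min\Big\{\Big\lfloor\frac{\lambda-1}2+\theta\Big\rfloor,\
\min_u\Big(q_\mu(u)+\Big\lfloor\frac{\lambda(1-u)}2+\theta\Big\rfloor\Big)\Big\},
\]
and $N_\zeta$ is given by the same formula with $q$ in place of $q_\mu$. Hence
$N_\zeta\geq\lfloor(N_\mu+N_\nu)/2\rfloor$, and integration yields
\begin{equation}\label{eq:parity}
D(\mu,\nu)\leq\sigma\big(\{\omega\in\Omega:N_\mu(\omega)+N_\nu(\omega)
\text{ is odd}\}\big).
\end{equation}

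Among $k$ integers, at most $k^2/2$ ordered pairs have an odd sum. This proves (i).

For (ii) let $p=\max\{\mu(0),\nu(0)\}$. By \eqref{eq:Tmu} we have
$T_\mu(\lambda)=T_\nu(\lambda)=\lambda$ for $\lambda\leq1/p$. So the set in
\eqref{eq:parity} lies in $\{\lambda>1/p\}$, which has measure $2p$.

For (iii) let $\mu=\delta_0$. Then $q=\lfloor q_\nu/2\rfloor$ satisfies
$2q+1\geq(2q_\nu+1)/3$, and hence $T_\zeta(\lambda)\geq T_\nu(3\lambda)/3$. By
\eqref{eq:HT} and $T_\nu(\lambda)\leq\lambda$,
\[
H(\zeta)\geq\int_3^\infty\frac{T_\nu(\lambda)}{\lambda^2}\,\mathrm d\lambda-1
=H(\nu)-\int_1^3\frac{T_\nu(\lambda)}{\lambda^2}\,\mathrm d\lambda
\geq H(\nu)-\log3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unc}]
We start with the examples. Let $n$ be large, $m=\lfloor n/2\rfloor$ and $k=n-m$.
Choose $S_1,\dots,S_k\subseteq[m]$ as in \eqref{eq:random} with $\alpha=\frac12$, and
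let $P_i$ consist of the points of $C_m$ that are supported on $S_i$. The bodies
$Q_h$ in \eqref{eq:Qh} are then unconditional. If a lattice point of $\sum_it_iP_i$
has a non-zero $a$th coordinate, then $a\in S_i$ whenever $t_i>0$. So the number of
mixed points is $N\leq k^2\,3^{m/4+\Delta}$. On the other hand,
\[
\#P_i\geq3^{m/2-\Delta}\qquad\text{and}\qquad
\#(P_1\cap P_2\cap e_t^\perp)\geq3^{m/4-\Delta-1}.
\]
Lemma~\ref{lem:construction} gives $\liminf_hM(Q_h)\geq3^{mk/4-O(n\Delta)}$, and thus
$c_n^{\mathrm u}\leq3^{-n/16+O(\sqrt{n\log n})}$.

Now let $K$ be any unconditional body. We have to show that
\begin{equation}\label{eq:goal}
\log M(K)\leq\frac{n^2}{16}\log3+O\big(n\sqrt{n\log n}\big).
\end{equation}
Let $a_t=2h_t+1$ be the number of lattice points of $K$ on the axis $\R e_t$, so that
$K\cap\Z^n\subseteq\prod_t[-h_t,h_t]$. We put
\[
\tau=\sqrt{n\log n},\qquad J=\{t\in[n]:\log a_t>\tau\},\qquad k=|J|,\qquad m=n-k.
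\]
If $J\subseteq\{j\}$ for some $j$, then $M(K)\leq\#K_j\leq\mathrm e^{n\tau}$. So we
may assume $k\geq2$.

We couple the uniform distributions on the sets $K_j\cap\Z^n$, $j\in J$. Let
$U_1,\dots,U_n$ be uniform on $(0,1]$ and let $\xi_1,\dots,\xi_n$ be uniform signs,
all independent. Suppose that $X_1^j,\dots,X_{t-1}^j$ have been defined. Let
$\mu_t^j$ be the law of the $t$th coordinate of a uniform point of $K_j\cap\Z^n$,
given that its first $t-1$ coordinates take these values. This measure is unimodal
because $K_j$ is unconditional. We set
\[
X_t^j=\xi_t\,q_{\mu_t^j}(U_t)\qquad\text{and}\qquad
Z_t^{ij}=\xi_t\,q_{\mu_t^i\oplus\mu_t^j}(U_t).
\]
Then $X^j$ is uniform on $K_j\cap\Z^n$, and by the chain rule
\begin{equation}\label{eq:chain}
\log\#K_j=\sum_{t=1}^n\E H(\mu_t^j).
\end{equation}
Since $|Z_t^{ij}|\leq(|X_t^i|+|X_t^j|)/2$, the vector $Z^{ij}$ lies in $K\cap\Z^n$.
The variables $(U_s,\xi_s)_{s<t}$ determine its first $t-1$ coordinates, and given
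these variables, $Z_t^{ij}$ has law $\mu_t^i\oplus\mu_t^j$. Hence
$\log\#K\geq H(Z^{ij})\geq\sum_t\E H(\mu_t^i\oplus\mu_t^j)$, that is,
\begin{equation}\label{eq:twoslices}
\log\#K_i+\log\#K_j-2\log\#K\leq\sum_{t=1}^n\E D(\mu_t^i,\mu_t^j).
\end{equation}

Next we show that, on average, few coordinates of $X^j$ in $J$ vanish. Let
$p_t^j=\E\mu_t^j(0)$ be the probability that $X_t^j=0$. The slice $K_j$ contains the
box $\sum_{t\neq j}[-h_t/n,h_t/n]e_t$, and $2\lfloor h_t/n\rfloor+1\geq a_t/(2n)$.
With the subadditivity of entropy we get
\[
\sum_{t\neq j}\log\frac{a_t}{2n}\leq H(X^j)
\leq\sum_{t\neq j}\big(\log2+(1-p_t^j)\log a_t\big).
\]
Consequently,
\begin{equation}\label{eq:zeros}
\sum_{t\in J\setminus\{j\}}p_t^j\leq\frac{n\log(4n)}\tau\leq3\tau.
\end{equation}

Let $\Sigma=\sum_{j\in J}\log\#K_j$. We sum \eqref{eq:twoslices} over all ordered
pairs $i\neq j$ in $J$. The left-hand sides add up to
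$2(k-1)\Sigma-2k(k-1)\log\#K$. On the right-hand side there are three kinds of terms.
\begin{itemize}
\item The terms with $t\notin J$ contribute at most $\frac12mk^2\log3$, by
Lemma~\ref{lem:entropy}(i).
\item The terms with $t\in J\setminus\{i,j\}$ contribute at most $12k^2\tau$, by
Lemma~\ref{lem:entropy}(ii) and \eqref{eq:zeros}.
\item For $t\in\{i,j\}$ we use $\mu_t^t=\delta_0$ and Lemma~\ref{lem:entropy}(iii).
These terms contribute at most
\[
4k^2\log3-2\sum_{j\in J}\sum_{t\in J}\E H(\mu_t^j)\leq4k^2\log3-2\Sigma+2km\tau,
\]
where we used \eqref{eq:chain} and $H(\mu_t^j)\leq\tau$ for $t\notin J$.
\end{itemize}
Moving $2\Sigma$ to the left and dividing by $2k$, we arrive at
\[
\Sigma-(k-1)\log\#K\leq\frac{mk}4\log3+O(n\tau).
\]
Since $\#K_t\leq\#K$ for $t\notin J$, the left-hand side is at least $\log M(K)$. Now
\eqref{eq:goal} follows from $mk\leq n^2/4$.
\end{proof}

\end{document}
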